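\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CUT}{CUT}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The critical window for zero-temperature dynamics]{The critical window for zero-temperature dynamics in disordered Curie--Weiss models}
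\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero-temperature Glauber dynamics for the Ising model on $\mathcal G(N,p)$. For fixed $p$, Gheissari, Newman and Stein proved that an initial magnetization $M_0\geq N^{1/2-\epsilon}$ leads to the all-plus state. We show that the true threshold has order $(N(1-p)/p)^{1/4}$, and that on this scale the absorption probabilities have an explicit Gaussian profile. The result holds for every initial configuration, balanced ones included, once $Np\geq C\log^2N$. It holds down to the connectivity threshold if $|M_0|\geq Ne^{-c\sqrt{Np}}$. For a fixed non-degenerate law of non-negative couplings $J$, we prove that a typical initial configuration reaches a ground state with high probability if and only if $x^2\P(J>x)\to0$, and we find the critical window in that case too.
\end{abstract}

\maketitle

\section{Introduction}

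Let $\mu$ be a probability measure on $[0,\infty)$, and give the pairs of distinct sites in $[N]=\{1,\dots,N\}$ independent couplings $J_{ij}=J_{ji}$ of law $\mu$. The \emph{disordered Curie--Weiss model} has Hamiltonian
\[
H(\sigma)=-\frac1N\sum_{i<j}J_{ij}\sigma_i\sigma_j\,,\qquad\sigma\in\{\pm1\}^N\,.
\]
The choice $\mu=\mathrm{Ber}(p)$ gives the \emph{dilute} model, which is the Ising model on $\mathcal G(N,p)$. In one step of the \emph{zero-temperature dynamics} $(\sigma(t))_{t\in\mathbb N}$, a uniformly chosen site $i$ takes the sign of its field $m_i=\sum_jJ_{ij}\sigma_j$, with a fair coin deciding if $m_i=0$. The energy never increases, so the chain may be caught in a local minimum before it reaches a ground state $\pm\one$. We ask when it is caught, and which ground state it selects otherwise. Write $M_t=\sum_i\sigma_i(t)$, and let $\P$ be the joint law of the couplings and the dynamics.

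Gheissari, Newman and Stein \cite[Theorem 1]{GNS} proved that in the dilute model with $p$ fixed, $\P(\sigma(\infty)=\one)\to1$ if $M_0\geq N^{1/2-\epsilon}$ for a sufficiently small $\epsilon>0$. To our knowledge this has remained the best result for this dynamics from a nearly balanced start. Our first theorem gives the absorption probabilities for every $M_0$, on graphs whose degree may be polylogarithmic. Let $\Phi$ be the standard normal distribution function.

\begin{maintheorem}\label{thm:1}
There is an absolute constant $C_*$ with the following property. Suppose that $p=p_N$ satisfies $Np-\log N\to\infty$ and $N(1-p)\to\infty$, and that the deterministic initial configuration satisfies
\begin{equation}\label{eq:hyp}
Np\geq C_*\log^2\frac{eN}{|M_0|\vee1}\,.
\end{equation}
Put $n=\sqrt{\pi N(1-p)/(2p)}$. Then the dynamics on $\mathcal G(N,p)$ satisfies, for each choice of sign,
\begin{equation}\label{eq:profile}
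\P\big(\sigma(\infty)=\pm\one\big)=\Phi\big(\pm M_0/\sqrt n\big)+o(1)\,.
\end{equation}
\end{maintheorem}

If $Np\geq C_*\log^2(eN)$, then \eqref{eq:hyp} holds for every initial configuration. The two probabilities in \eqref{eq:profile} add up to $1-o(1)$, so local minima are avoided even when $M_0=0$. The initial majority wins with high probability (w.h.p.) exactly when $|M_0|\gg(N(1-p)/p)^{1/4}$. For fixed $p$, the optimal exponent in \cite[Theorem 1]{GNS} is therefore $1/4$. The assumption $Np-\log N\to\infty$ is necessary because an isolated site flips forever, and the assumption $N(1-p)\to\infty$ says that $n\to\infty$.

It was suggested in \cite{GNS}, and conjectured by Wang, Gheissari, Newman and Stein \cite[Conjecture 1]{WGNS}, that couplings with exponential tails behave like Bernoulli couplings. In the other direction, \cite[Theorem 2]{GNS} shows that tails of index $\alpha<1$ trap the dynamics. Our second theorem locates the boundary.

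\begin{maintheorem}\label{thm:2}
Let $\mu$ be a fixed law on $[0,\infty)$ that is not a point mass.
\begin{enumerate}
\item[(a)] Suppose $x^2\mu((x,\infty))\to0$ as $x\to\infty$. Let $p$ be the mean of $\mu$, and choose $a=a_N>0$ so that $\sum_{i\leq N}(J_i-p)/a$ is asymptotically standard normal for i.i.d.\ $J_i\sim\mu$. Then \eqref{eq:profile} holds for every sequence of initial configurations, with $n=\sqrt{\pi/2}\,a/p$.
\item[(b)] Otherwise, there are $c>0$ and infinitely many $N$ such that, from every initial configuration with $|M_0|\leq N/2$, the dynamics avoids both $\one$ and $-\one$ forever with probability at least $c$.
\end{enumerate}
\end{maintheorem}

The tail condition in (a) puts $\mu$ in the domain of attraction of the normal law, so $a$ exists and equals $N^{1/2+o(1)}$ \cite[Chapter XVII]{Feller}. If the variance $v$ of $\mu$ is finite, one can take $a=\sqrt{Nv}$. The conjecture of \cite{WGNS} also specifies a time at which all fields are positive, and we prove it in that form in Corollary~\ref{cor:conj}.

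The dependence of the final state on the initial one is measured by the dynamical order parameter of \cite{NNS},
\[
q_D(N)=\E\big[\E[\sigma_1(\infty)\mid\sigma(0),J]^2\big]\,.
\]
Here $\sigma(0)$ is uniform and independent of $J$, and we set $\sigma_1(\infty)=0$ if the limit does not exist. The following was proved in \cite{GNS} for the dilute model with fixed $p$.

\begin{corollary}\label{cor:qd}
Consider the dilute model with $Np\geq C_*\log^2(eN)$ and $N(1-p)\to\infty$, or a law $\mu$ as in Theorem~\ref{thm:2}(a). From a uniform initial configuration, $\sigma(\infty)=\sgn(M_0)\one$ w.h.p. In particular, $q_D(N)\to1$.
\end{corollary}

More is known about \emph{synchronous} majority dynamics, in which all sites update together. There, for fixed $p$, a bounded lead already biases the outcome \cite{TV,SS}, in contrast with Theorem~\ref{thm:1}. Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT} conjectured near-consensus from a uniform start whenever $Np\to\infty$, and Goel and Sah \cite{GS} recently proved consensus for $Np\geq N^{\epsilon}$. Neither process is known to reduce to the other. For single-site updates, Mohan and Pra\l at \cite{MP} treat a related opinion model with a constant initial bias, and \cite{GSS,LS} treat positive-temperature dynamics on random regular graphs from a magnetization of order $N$.

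\subsection{The local MINCUT problem}
Let $\CUT(S)=\sum_{i\in S,j\notin S}J_{ij}$. If $S$ is the set of minus spins, then $H$ is an increasing affine function of $\CUT(S)$, and the dynamics is a randomized greedy search for a locally minimal cut. By Theorem~\ref{thm:1}, when $Np\geq C_*\log^2(eN)$ and $N(1-p)\to\infty$, this search w.h.p.\ returns a trivial cut from any partition chosen independently of the graph. For bounded average degree it gets stuck \cite{Hag}. We do not settle the following intermediate case.

\begin{question}
Does the search from a uniform partition end in a trivial cut w.h.p.\ for every $p$ above the connectivity threshold?
\end{question}

The simulations of \cite{POBK} indicate a critical degree growing at least like $\log N$. Our method needs the magnetization to escape from zero while most sites still await their first update. From a uniform start the escape takes order $n\log n$ steps, which is a small multiple of $N$ only if $Np$ is at least a large multiple of $\log^2N$.

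\subsection{Notation}
We set $J_{ii}=0$ and $\sgn(0)=0$, and write $r_w(S)=\sum_{v\in S}J_{vw}$ and $\Delta W_t=W_{t+1}-W_t$. The constants $c$, $C$ and those in $O(\cdot)$ are absolute in \S\ref{sec:dilute}, and may depend on $\mu$ in \S\ref{sec:general}. Other parameters are fixed before $N\to\infty$, and $o(1)$ terms may depend on them. We take $N$ large and ignore the rounding of large quantities to integers.

\subsection{Proof approach}
If the couplings were resampled at every step, then near zero $M_t$ would have drift $M_t/n$ and variance $2$ per step. On the scales $t\asymp n$ and $M\asymp\sqrt n$ it would follow $dX=X\,ds+\sqrt2\,dB$, which tends to $+\infty$ with probability $\Phi(X_0)$. The difficulty comes from sites that are updated more than once. At times of order $n$ they account for a fraction of order $(Np)^{-1/2}$ of the steps, which in a sparse graph is far larger than the drift $n^{-1/2}$. We control their effect by symmetry, without computing it.

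\begin{itemize}
\item In \S\ref{sec:reveal} we reveal the couplings as the sites are updated, in such a way that the revealed information is a Markov chain. Gradual revealing is also the starting point of \cite{GNS}.
\item In \S\ref{sec:prelim} we prove regularity estimates for this chain, simultaneously over all small sets of sites.
\item In \S\ref{sec:short} we condition the chain on a bad event of probability at least $\zeta$, and couple it with the spin-flipped version of the conditioned chain. The conditioning costs entropy at most $\log(1/\zeta)$. By Marton's coupling argument \cite{Marton}, it therefore changes only $O_\zeta(\sqrt n)$ out of $n$ steps. The two magnetizations must then separate exponentially fast, which rules out the bad event. Spin-flip symmetry is also used to cancel large terms in \cite{GS}, through a deterministic recursion.
\item In \S\ref{sec:long} a drift bound and a standard expansion argument give absorption.
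\end{itemize}
Theorem~\ref{thm:2} is proved in \S\ref{sec:general}, where repeated updates are rare enough to be neglected.

\section{The dilute Curie--Weiss model}\label{sec:dilute}

Assume the hypotheses of Theorem~\ref{thm:1}, with $C_*\geq1$ to be chosen at the end. By symmetry we take $M_0\geq0$. Put
\[
a=\sqrt{Np(1-p)}\,,\qquad\lambda=N/n\,,\qquad s_0=M_0\vee\lceil\sqrt n\rceil\,.
\]
Then $pn=\sqrt{\pi/2}\,a$, each of $a,n,\lambda$ tends to infinity, and
\begin{equation}\label{eq:lambda}
2\lambda\geq\sqrt{Np}\geq\sqrt{C_*}\,\log(eN/s_0)\,.
\end{equation}

\subsection{Random mapping representation}\label{sec:reveal}
We generate the dynamics from i.i.d.\ uniform sites $Y_1,Y_2,\dots$ and an independent sequence of tie-breaking coins. Suppose $M_0\leq N/2$, fix $\delta\in(0,1/8]$, and let $L=\delta N$. Let $U$ consist of the first $L+M_0$ distinct initially plus sites and the first $L$ distinct initially minus sites in the sequence $(Y_t)$. Its complement has $N_0=(N-M_0)/2-L$ sites of each sign, and none of them is updated by time $L/2$. Until then the complement acts only through the external fields
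\[
b_u=\sum_{w\notin U}J_{uw}\sigma_w(0)\,,\qquad u\in U\,.
\]
Given $(Y_t)$, these are i.i.d., symmetric, and independent of the couplings inside $U$.

\begin{definition}[Revealing scheme]
At a time $t\leq L/2$, call a site of $U$ \emph{old} if it has been updated and \emph{fresh} otherwise. Let $O=O_t$ and $F=F_t$ be these two sets, and let $F^\pm$ be the fresh sites of spin $\pm1$. The \emph{state} $x_t$ consists of $O$, $F$, the spins on $U$, the couplings $(J_{vw})_{v\in O,w\in U}$, and the fields $(b_v)_{v\in O}$. States that differ by a relabeling of sites are identified. The \emph{mirror image} $\bar x$ of a state $x$ is obtained by negating all spins and all $b_v$.
\end{definition}

The state determines $M=\sum_{v\in U}\sigma_v$ and the fields at old sites. It is a Markov chain with the following kernel. Each old site is updated with probability $1/N$. With probability $\pi_\pm=(N_0+|F^\pm|)/N$, a uniform site $u\in F^\pm$ is chosen, $b_u$ and the couplings from $u$ to the other fresh sites are sampled independently, and $u$ is updated. Indeed, the orders in which the plus sites and the minus sites first appear in $(Y_t)$ are uniform, and are independent of the pattern of signs and repetitions in that sequence. The kernel commutes with $x\mapsto\bar x$.

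Let $d(x)=\E[\Delta M_t\mid x_t=x]$, so that $d(\bar x)=-d(x)$. Let $\chi_\pm(x)$ be the mean of the new spin, given that a site of $F^\pm$ is chosen. Since $\pi_\pm=\frac12+O((M_0+t)/N)$,
\begin{equation}\label{eq:moments}
d(x_t)=\frac{\chi_++\chi_-}2+O\Big(\frac{M_0+t}N\Big)\,,\qquad
\E[(\Delta M_t)^2\mid x_t]=2-\chi_++\chi_-+O\Big(\frac{M_0+t}N\Big)\,.
\end{equation}

\subsection{Preliminary estimates}\label{sec:prelim}
We start with a coarse estimate of the drift. Let $\psi(k)=\E\sgn(\sum_{j<N}J_j\varsigma_j)$, where the $J_j$ are i.i.d.\ couplings and the signs $\varsigma_j$ have sum $k$. By the Berry--Esseen theorem, uniformly in $k$,
\begin{equation}\label{eq:clt}
\psi(k)=\gamma(k/n)+o(1)\,,\qquad\text{where }\gamma(z)=2\Phi\big(z\sqrt{\pi/2}\big)-1\,.
\end{equation}
Note that $|\gamma(z)|\leq|z|$.

\begin{lemma}\label{lem:coarse}
W.h.p., for all $t<L/2$, both $d(x_t)-\gamma(M_t/n)$ and $\E[(\Delta M_t)^2\mid x_t]-2$ are $O(\sqrt{t/L}+M_0/N)+o(1)$.
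\end{lemma}

\begin{proof}
Condition on the update sequence, and fix $t$ and an assignment $\varsigma$ of spins to $O_t$. If the old spins equal $\varsigma$, then
\begin{equation}\label{eq:average}
\chi_\pm(x_t)=\frac1{|F_t^\pm|}\sum_{u\in F_t^\pm}\Theta_\pm\Big(\sum_{v\in O_t}J_{uv}\varsigma_v\Big)\,.
\end{equation}
Here $\Theta_\pm(z)=\E\sgn(z+\Xi_\pm)$, and $\Xi_\pm$ is the contribution of $[N]\setminus O_t$ to the field at a site of $F_t^\pm$. For fixed $\varsigma$, this is an average of at least $L/2$ bounded i.i.d.\ variables with mean $\psi(M\mp1)$, where $M$ is the corresponding magnetization. Hoeffding's inequality and a union bound over $t$ and the at most $2^t$ assignments give, w.h.p.,
\[
|\chi_\pm(x_t)-\psi(M_t\mp1)|\leq C\sqrt{(t+\log N)/L}\,.
\]
Now use \eqref{eq:moments} and \eqref{eq:clt}.
\end{proof}

Whenever we combine such an estimate with a martingale inequality, the process is understood to be stopped when the estimate first fails. The next lemma turns a linear drift into exponential growth. Put $q=1+1/(2n)$.

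\begin{lemma}\label{lem:growth}
Let $W_t$ and $h_t\geq0$ be adapted to $(\cF_t)$, with $|\Delta W_t|\leq C_1$ and $\E\sum_th_t^2\leq C_2$. Suppose that $\E[\Delta W_t\mid\cF_t]\geq W_t/(2n)-h_t$ before a stopping time $\tau$. For every $t_0\geq0$ and $R>0$, with probability at least $1-4(C_1^2+C_2)/R^2$,
\[
W_t\geq q^{t-t_0}\big(W_{t_0}-R\sqrt n\big)\qquad\text{for all }t_0\leq t\leq\tau\,.
\]
\end{lemma}

\begin{proof}
We have $\sum_{k\geq1}q^{-2k}\leq n$. Hence, up to time $\tau$, the process $q^{t_0-t}W_t-W_{t_0}$ is at least a martingale of variance at most $C_1^2n$, minus $\sum_{k\geq1}q^{-k}h_{t_0+k-1}\leq(n\sum_th_t^2)^{1/2}$. Apply Kolmogorov's maximal inequality to the first term and Markov's inequality to the second.
\end{proof}

\begin{fact}[{\cite{FO}, \cite[Theorem 5.2]{LR}}]\label{fact:spectral}
If $Np\geq\log N$, then w.h.p.\ the adjacency matrix of $\mathcal G(N,p)$ satisfies $\|J-\E J\|\leq C\sqrt{Np}$ in operator norm.
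\end{fact}

From here to the end of \S\ref{sec:short}, fix $\epsilon\in(0,1/10)$, take $\delta=\epsilon^2$, and assume $M_0\leq\epsilon n$. Put
\[
\phi(z)=1\wedge\frac{|z|}a\,,\qquad g_u(S)=\sum_{v\in O\setminus S}J_{uv}\sigma_v\,.
\]

\begin{definition}
A state is \emph{good} if $|O|\leq\epsilon^2L$, $|M|\leq\epsilon n$, $|\sum_{u\in F}\sigma_u|\leq2\epsilon n$, and the following hold for every $S\subset U$ of size $s\in[s_0,\epsilon n]$.
\begin{enumerate}
\item[(G1)] At most $\epsilon\lambda s$ sites $w\in O\setminus S$ have both $r_w(S)\geq1$ and $|m_w|\leq2r_w(S)$.
\item[(G2)] For every $S'\subset S\cap O$ and each sign, $\big|\sum_{u\in F^\pm}r_u(S')-p|S'||F^\pm|\big|\leq\epsilon pLs$.
\item[(G3)] $\sum_{u\in F}r_u(S\cap O)^2\leq8\epsilon apLs$.
\item[(G4)] $\sum_{u\in F}\phi(g_u(S))\leq20\epsilon L$ and $\sum_{u\in F}r_u(S\cap O)\phi(g_u(S))\leq50\epsilon pLs$.
\end{enumerate}
\end{definition}

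The mirror image of a good state is good. Property (G1) says that a perturbation on $S$ can change the outcome of an update at only a few old sites.

\begin{lemma}\label{lem:good}
There is $\eta=\eta(\epsilon)>0$ such that, with $T=\eta N\wedge n^{3/2}$, w.h.p.\ $x_t$ is good for every $t\leq T$ at which $|M_t|\leq\epsilon n$.
\end{lemma}

\begin{proof}
Take $\eta\leq\epsilon^4/4$, which gives the bound on $|O|$. The process $(1-1/N)^{-t}\sum_{u\in F_t}\sigma_u$ is a martingale with bounded increments that starts at $M_0$. Since $\sqrt T=o(n)$, the bound on $\sum_F\sigma_u$ holds w.h.p.

Note that $|F^\pm|\leq2L$ and $|F|\leq3L$. By \eqref{eq:lambda}, $pL\gg\log(eN/s_0)$, and also $pLs_0\gg\log N$. So for all fixed $C',c'>0$,
\begin{equation}\label{eq:union}
N\sum_{s\geq s_0}(C'N/s)^se^{-c'pLs}\to0\,.
\end{equation}
Given the update sequence, the sum in (G2) is binomial with mean at most $2pLs$. Thus (G2) follows from Chernoff's bound and \eqref{eq:union}. By Fact~\ref{fact:spectral}, the sum in (G3) is at most $6Lp^2s^2+CNps$. This gives (G3), because $ps\leq\epsilon\sqrt{\pi/2}\,a$ and $a\to\infty$.

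For the first part of (G4), we may assume $|\sum_{v\in O\setminus S}\sigma_v|\leq4\epsilon n$. Condition on the update sequence and fix $\varsigma\in\{0,\pm1\}^{O_t}$ with $|\sum_v\varsigma_v|\leq4\epsilon n$. The variables $\phi(\sum_vJ_{uv}\varsigma_v)$, $u\in F_t$, are independent, and have mean at most $4\epsilon pn/a+\sqrt{T/N}\leq6\epsilon$. Their sum exceeds $20\epsilon L$ with probability at most $e^{-\epsilon^2L}$. This allows a union bound over the at most $(T+1)3^T$ choices of $t$ and $\varsigma$.

For the remaining two bounds we remove the dependence on the trajectory by forcing. Let $\nu_w$ be the number of updates of $w$ up to time $T$. An \emph{$I$-forced process} is the dynamics in which the outcomes of the updates at sites of $I$ are prescribed in advance. Given the update sequence, there are $\prod_{w\in I}2^{\nu_w}$ prescriptions, and the true process coincides with one of the forced ones.

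Fix $t\leq T$ and a deterministic $S\subset[N]$ of size $s$. Up to time $t$, an $S$-forced process never uses the couplings between $S\cap O_t$ and $F_t$. Given the update sequence, its weights $\phi_u=\phi(g_u(S))$ are therefore independent of those couplings. If $\sum_{u\in F_t}\phi_u\leq20\epsilon L$, then the conditional expectation of $\exp(\sum_{u\in F_t}r_u(S\cap O_t)\phi_u)$ is at most $e^{40\epsilon pLs}$, since $e^z-1\leq2z$ on $[0,1]$. The second bound in (G4) then fails with probability at most $e^{-10\epsilon pLs}$. The expected number of prescriptions is $(1+s/N)^T\leq e^s$, so \eqref{eq:union} completes the proof of (G4).

For (G1), let $k=\lceil\epsilon\lambda s\rceil$ and fix also $I\subset[N]\setminus S$ of size $k$. Condition on the update sequence, the coins and the couplings inside $U$, and suppose that $S\subset U$ and $I\subset O_t$. An $I$-forced process does not use $(b_w)_{w\in I}$. In such a process, $(m_w-b_w)_{w\in I}$ is thus independent of $(b_w)_{w\in I}$. Every atom of $b_w$ has mass at most $C/a$. Hence the conditional probability that all sites of $I$ are counted in (G1) is at most
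\[
\prod_{w\in I}C\nu_w2^{\nu_w}r_w(S)/a\,.
\]
Without the conditioning, the $r_w(S)$, $w\in I$, are independent of each other and of the update sequence, and have mean $ps$. Differentiating the generating function $(1+\sum_{w\in I}(z_w-1)/N)^T$ once in each variable gives
\[
\E\prod_{w\in I}\nu_w2^{\nu_w}\leq(2T/N)^k(1+k/N)^T\leq(2e\eta)^k\,.
\]
So (G1) fails for this $t$ and $S$ with probability at most
\[
\binom Nk\Big(\frac{C\eta ps}a\Big)^k\leq\Big(\frac{C\eta}\epsilon\Big)^k\leq e^{-3\lambda s}\,,
\]
if $\eta$ is small in terms of $\epsilon$. By \eqref{eq:lambda} there are at most $e^{2\lambda s}$ sets $S$. As $\lambda s_0\geq\sqrt N$, we can also sum over $s$ and $t$.
\end{proof}

\subsection{Short time dynamics}\label{sec:short}
We now compare two copies of the chain, marking the quantities of the second with a prime. We record their differences with two sets. Sites in the smaller set may influence the fresh sites differently in the two copies, while sites that are only in the larger set have a much weaker effect.

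\begin{definition}
A pair of sets $B\subset A\subset U$ \emph{covers} two states $x,x'$ if these can be labeled so that:
\begin{enumerate}
\item[(i)] each site outside $B$ has the same spin and the same status (old or fresh) in both;
\item[(ii)] $J_{vw}=J'_{vw}$ for $v\in O\setminus B$ and $w\in F\setminus A$;
\item[(iii)] $b_v=b'_v$ and $J_{vw}=J'_{vw}$ for $v,w\in O\setminus A$.
\end{enumerate}
\end{definition}

In this situation $D:=M-M'=\sum_{v\in B}(\sigma_v-\sigma'_v)$. If each copy takes an arbitrary step, then adding the two updated sites to both $A$ and $B$ gives a cover of the new states. We call this the \emph{trivial extension}.

\begin{proposition}[One-step coupling]\label{prop:step}
There is an absolute constant $C_0\geq1$ such that the following holds for large $N$. Let $(A,B)$ cover the good states $x,x'$, with $s_0\leq|B|\leq|A|\leq\epsilon n$. One can couple a step from $x$ with a step from $x'$, and cover the new states by adding at most three sites to each of $A$ and $B$, so that
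\begin{align}
|n\,\E\Delta D-D|&\leq C_0\epsilon|A|\,,\label{eq:D}\\
n\,\E\Delta|B|&\leq|D|+C_0\epsilon|A|\,,\label{eq:B}\\
n\,\E\Delta|A|&\leq C_0|B|+C_0\epsilon|A|\,.\label{eq:A}
\end{align}
\end{proposition}

\begin{proof}
Let the two copies choose each site of $O\setminus A$ together. Each copy chooses a site of $F^\pm\setminus A$ with probability at least
\[
q_\pm=\frac{N_0+|F^\pm\setminus A|}N\Big(1-\frac{2|A|}L\Big)\,,
\]
so we can let both do so together with probability $q_\pm$. The remaining probability is at most $3|A|/L=o(|A|/n)$, and there we use the trivial extension. Note that $q_++q_-\geq1-\epsilon$.

\smallskip\noindent\emph{Old sites.} Suppose both copies update $w\in O\setminus A$, and give them the same coin. The two fields differ by at most $r_w(A)+r'_w(A)$. If the outcomes differ, then this sum is positive and bounds both $|m_w|$ and $|m'_w|$. So $w$ is counted in (G1), with $S=A$, in the copy where $r_w(A)$ is larger. This has probability at most $2\epsilon\lambda|A|/N=2\epsilon|A|/n$, and we then use the trivial extension. If the outcomes agree, we keep the cover.

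\smallskip\noindent\emph{Fresh sites.} Suppose both copies choose from $F^\pm\setminus A$, a set of size at least $L/2$. Fix a site $u_0$ in it. We generate the step of the first copy by drawing $u$ uniformly from this set, exchanging the labels $u$ and $u_0$, and then sampling the new data for $u_0$ and updating it. The second copy does the same with a site $u'$. In both copies we use the same vector $\xi$ of couplings from $u_0$ to $F\setminus(B\cup\{u_0\})$.

The field at the updated site of the first copy is $b+f+g_u+y$. Here $b$ is its external field, $f=\sum_w\xi_w\sigma_w$, $g_u=g_u(B)$ is computed before the exchange, and $y$ is the contribution of $B$. By (i) and (ii), $f$ and the function $u\mapsto g_u$ are the same in both copies. We have $|y|\leq r:=r_u(B\cap O)+r^*$, where $r^*\sim\mathrm{Bin}(|B\cap F|,p)$ is independent of $u$. Moreover $(u,y,r)$ is independent of $\xi$. Let $\chi,\chi'$ be the two new spins. We claim that
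\begin{equation}\label{eq:response}
\E\Big|\E[\chi-\chi'\mid\xi]-\frac Dn\Big|\leq\frac{C\epsilon|A|}n\,.
\end{equation}

Let $\Psi(z)=\E\sgn(z+b)$. For integer $z$ we have $\Psi(z+1)-\Psi(z)=\P(b\in\{-z,-z-1\})$. Up to a shift, $b$ is a sum of independent Bernoulli variables, with variance $(1-2\epsilon^2+o(1))a^2$. The local central limit theorem and the identity $pn=\sqrt{\pi/2}\,a$ give, for all integers $z$ and $y$,
\begin{equation}\label{eq:llt}
\big|pn\big(\Psi(z+y)-\Psi(z)\big)-y\big|\leq C|y|\big(\epsilon+\phi(z)+|y|/a\big)\,.
\end{equation}
The mean and the standard deviation of $f$ are $O(\epsilon a)$, so $\E\phi(f)\leq C\epsilon$. Apply (G2)--(G4) with $S=B$, together with $\E(r^*)^2\leq p|B|(1+p|B|)$, to get
\[
\E r\leq Cp|B|\,,\qquad\E r^2/a\leq C\epsilon p|B|\,,\qquad\E[r\phi(g_u)]\leq C\epsilon p|B|\,.
\]
Since $\phi$ is subadditive, the right side of \eqref{eq:llt} at $z=f+g_u$ has mean at most $C\epsilon p|B|$.

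To compute $\E y$, apply (G2) separately to the plus sites and the minus sites of $B\cap O$. The exclusion of $u\in A$ has a negligible effect, since by (G3) and $a=o(pL)$,
\[
\sum_{u\in F\cap A}r_u(B\cap O)\leq\big(8\epsilon apL|A||B|\big)^{1/2}=o(pL|A|)\,.
\]
We obtain $\E y=p\sum_{v\in B}\sigma_v+O(\epsilon p|A|)$. Therefore
\[
\E\Big|\E[\chi\mid\xi]-\E[\Psi(f+g_u)\mid\xi]-\frac1n\sum_{v\in B}\sigma_v\Big|\leq\frac{C\epsilon|A|}n\,.
\]
The same holds in the second copy, with the same middle term. Subtracting proves \eqref{eq:response}.

It remains to couple the rest of the randomness given $\xi$. First take $u=u'$, $b=b'$ and the same coin, with independent couplings to the fresh sites of $B$. The new spins can differ only if $y\neq y'$ and $-b-f-g_u$ lies in the closed interval between $y$ and $y'$. This has probability at most $C\,\E|y-y'|/a\leq C|B|/n$.

We then cancel opposite disagreements. Given $\xi$, let $\alpha_+$ and $\alpha_-$ be the probabilities that $(\chi,\chi')$ equals $(1,-1)$ and $(-1,1)$. Take a part of mass $\alpha_+\wedge\alpha_-$ from each of these two events. Pair the first-copy outcomes of each part with the second-copy outcomes of the other. This preserves both marginals. In the new coupling,
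\[
\P\big((u,b,\chi)\neq(u',b',\chi')\big)\leq\frac{C|B|}n\,,\qquad
\P(\chi\neq\chi'\mid\xi)=|\alpha_+-\alpha_-|=\tfrac12\big|\E[\chi-\chi'\mid\xi]\big|\,.
\]

If $(u,b,\chi)=(u',b',\chi')$, then $(A,B)$ is still a cover. Otherwise add $u,u',u_0$ to $A$, and add $u_0$ to $B$ only if $\chi\neq\chi'$. Property (i) is preserved because the exchanged sites were fresh and had equal spins. Properties (ii) and (iii) are preserved because all exchanged labels now lie in $A$, and the couplings from $u_0$ to $F\setminus A$ are given by the common vector $\xi$.

In these steps $\Delta D=\chi-\chi'$. Adding the contributions of the three cases, and using \eqref{eq:response} and $|D|\leq2|A|$, gives \eqref{eq:D}--\eqref{eq:A}.
\end{proof}

\begin{lemma}[Mirror coupling]\label{lem:mirror}
Let $\cE$ be an event determined by $(x_t)_{t\leq T}$, with $\P(\cE)\geq\zeta$. There is a joint construction of $(x_t)_{t\leq T}$, $(x'_t)_{t\leq T}$ and increasing covers $(A_t,B_t)$ with the following properties. Both $(x_t)$ and $(\overline{x'_t})$ have law $\P(\cdot\mid\cE)$. The covers start with $|A_0|=|B_0|=s_0$ and gain at most three sites per step. Let $\tau_c$ be the first time at which a state is not good, or $|A_t|>\epsilon n$, or $t=T$. For $t<\tau_c$, the inequalities \eqref{eq:D}--\eqref{eq:A} hold conditionally on the joint past, with $nh_t$ added to their right sides, where $h_t\geq0$ is adapted and
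\[
\E\sum_th_t^2\leq C\log(1/\zeta)\,.
\]
In particular,
\begin{equation}\label{eq:apriori}
\E|A_{t\wedge\tau_c}|\leq e^{2C_0t/n}\Big(s_0+C\sqrt{t\log(1/\zeta)}\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\P(\cdot\mid\cE)$. Let $e_t$ be the total variation distance between the kernel at $x_t$ and the $Q$-law of $x_{t+1}$ given $x_0,\dots,x_t$. The relative entropy of $Q$ with respect to $\P$ is at most $\log(1/\zeta)$. By the chain rule and Pinsker's inequality, $\E_Q\sum_te_t^2\leq\frac12\log(1/\zeta)$. Define $e'_t$ in the same way for the mirror image of $Q$.

The states $x_0$ and $x'_0=\bar x_0$ can be labeled so that they differ only in $M_0$ spins. Let $A_0=B_0$ be a set of size $s_0$ containing these sites. At a time $t<\tau_c$, draw proposals for the next two states from Proposition~\ref{prop:step}. Using a maximal coupling, correct each proposal so that it has the required conditional law given its own past. A correction occurs with probability at most $e_t+e'_t$, and in that case we use the trivial extension of $(A_t,B_t)$. From time $\tau_c$ on, take conditionally independent steps with trivial extensions.

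The marginal laws are as stated. All increments of $D$, $|A|$ and $|B|$ are at most $4$ in absolute value, so we can take $h_t=8(e_t+e'_t)$. Finally, \eqref{eq:A} bounds the drift of $|A_t|$ by $2C_0|A_t|/n+h_t$. Gronwall's inequality and Cauchy--Schwarz give \eqref{eq:apriori}.
\end{proof}

Our first use of the mirror coupling identifies the law of the magnetization at times of order $n$.

\begin{proposition}\label{prop:early}
Suppose $M_0/\sqrt n\to z_0<\infty$. Fix $K>0$ and let $t_0=Kn$. Then $\max_{t\leq t_0}|M_t|/n\to0$ in probability, and $e^{-K}M_{t_0}/\sqrt n$ converges in law to $\mathcal N(z_0,1-e^{-2K})$.
\end{proposition}

\begin{proof}
The statement does not involve $\epsilon$, so we are free to choose it. By Lemma~\ref{lem:coarse}, w.h.p.\ $|d(x_t)|\leq|M_t|/n+o(1)$ for $t\leq t_0$. The martingale part of $M$ is of order $\sqrt n$ on this interval, so Gronwall's inequality gives the first assertion. By Lemma~\ref{lem:coarse} again, the conditional variance of $\Delta M_t$ is then $2+o(1)$. With $w_t=(1+1/n)^{-t}$, write
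\begin{equation}\label{eq:decomp}
w_{t_0}M_{t_0}=M_0+\sum_{t<t_0}w_{t+1}\big(\Delta M_t-d(x_t)\big)+\cR\,,\qquad
\cR=\sum_{t<t_0}w_{t+1}\Big(d(x_t)-\frac{M_t}n\Big)\,.
\end{equation}
By the martingale central limit theorem, the first sum divided by $\sqrt n$ converges to $\mathcal N(0,1-e^{-2K})$. It suffices to show that for each $\zeta>0$, a small enough $\epsilon$ gives $\limsup\P(|\cR|\geq\zeta\sqrt n)\leq4\zeta$.

Suppose this fails. By Lemma~\ref{lem:good}, for one choice of sign and infinitely many $N$, the event
\[
\cE=\{\pm\cR\geq\zeta\sqrt n\}\cap\{x_t\text{ is good for all }t\leq t_0\}
\]
has probability at least $\zeta$. Apply Lemma~\ref{lem:mirror}. Since $\cR$ changes sign under the mirror map, $|\cR-\cR'|\geq2\zeta\sqrt n$ almost surely. By \eqref{eq:apriori}, with positive probability $|A_{t_0\wedge\tau_c}|\leq C'\sqrt n$, where $C'$ depends on $K,z_0,\zeta$ but not on $\epsilon$. On this event $\tau_c\geq t_0$. Inequality \eqref{eq:D}, for the unconditioned kernel, then says that $d(x_t)-M_t/n$ and $d(x'_t)-M'_t/n$ differ by at most $C_0\epsilon|A_t|/n$ for each $t<t_0$. Hence $|\cR-\cR'|\leq KC_0C'\epsilon\sqrt n$, which is a contradiction for small $\epsilon$.
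\end{proof}

The second use shows that the sign acquired at these times persists. We now fix the absolute constants
\[
\epsilon=\frac1{64C_0^2}\,,\qquad\kappa=\frac1{16C_0}\,,\qquad\theta=\frac{\kappa\epsilon}2\,,
\]
and define
\begin{equation}\label{eq:tau}
\tau=\min\{t:|M_t|\geq\theta n\}\,,\qquad T_1=4n\log(n/s_0)\,.
\end{equation}
By \eqref{eq:lambda}, $T_1\leq8N/\sqrt{C_*}$. We require $8/\sqrt{C_*}\leq\eta(\epsilon)$, so that $T_1\leq T$.

\begin{proposition}[Escape from the window]\label{prop:exit}
Suppose $M_0<\theta n$ and $M_0/\sqrt n\to z_0\in[0,\infty]$. Then $\P(\tau\leq T_1,\ \pm M_\tau>0)\to\Phi(\pm z_0)$.
\end{proposition}

\begin{proof}
The two limits add up to one, so lower bounds suffice. We treat the plus sign. The minus sign needs proof only for $z_0<\infty$, where the argument is the same with the signs of $M$, $M'$ and $D$ reversed.

Fix $\zeta>0$. If $z_0=\infty$, let $t_0=0$ and let $\cE_0$ be the whole space. Otherwise let $t_0=Kn$, with $K$ large in terms of $\zeta$ and $z_0$, and let
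\[
\cE_0=\{\tau>t_0,\ M_{t_0}\geq e^{3K/4}\sqrt n\}\,.
\]
By Proposition~\ref{prop:early}, $\P(\cE_0)\geq\Phi(z_0)-\zeta$ for large $K$ and $N$. Let
\[
\cE=\cE_0\cap\{x_t\text{ is good for all }t<\tau\wedge T\}\cap\{\tau\leq T_1,\ M_\tau>0\}^c\,.
\]
By Lemma~\ref{lem:good}, it is enough to show that $\P(\cE)<\zeta$ for large $N$. Suppose not, and apply Lemma~\ref{lem:mirror}.

Put $\rho=|A|+4C_0|B|$, $W=|D|-\kappa\rho$ and $V=|D|-2\kappa\rho$. Before $\tau_c$, and up to errors $O(nh_t)$, the inequalities \eqref{eq:D}--\eqref{eq:A} give the conditional drift bounds
\[
n\,\E\Delta|D|\geq|D|-\kappa\rho/4\,,\qquad n\,\E\Delta\rho\leq4C_0|D|+\rho/4\,.
\]
Thus $W$ and $V$ have drifts at least $W/(2n)-Ch_t$ and $V/(2n)-Ch_t$, and Lemma~\ref{lem:growth} applies to both. We claim that with positive probability,
\begin{equation}\label{eq:separate}
\tau_c\geq t_0\qquad\text{and}\qquad W_t\geq\tfrac12s_0q^{t-t_0}\quad\text{for all }t_0\leq t\leq\tau_c\,.
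\end{equation}
If $z_0=\infty$, then $W_0\geq M_0=s_0$, and we use Lemma~\ref{lem:growth} with $R=M_0/(2\sqrt n)\to\infty$. If $z_0<\infty$, then $\tau_c\geq t_0$ w.h.p.\ by \eqref{eq:apriori}. Choose $R=R(\zeta)$ so that Lemma~\ref{lem:growth} fails with probability at most $1/4$, and apply it to $V$ from time $0$ and to $W$ from time $t_0$. We have $V_0\geq-s_0$ and $D_{t_0}\geq2e^{3K/4}\sqrt n$. The first application gives
\[
W_{t_0}=\tfrac12\big(|D_{t_0}|+V_{t_0}\big)\geq e^{3K/4}\sqrt n-\tfrac12e^{K/2}\big(s_0+R\sqrt n\big)\geq s_0+R\sqrt n
\]
for large $K$. The second then gives \eqref{eq:separate}.

Work on the event \eqref{eq:separate}, and let $t_*=\tau_c\wedge\tau\wedge\tau'\wedge T_1$. Then $W_{t_*}\leq|D_{t_*}|\leq2\theta n+4<n/2$, whereas $s_0q^{T_1-t_0}\geq n$. So $t_*<T_1$. If $t_*<\tau\wedge\tau'$, then both states are good at time $t_*$, and $W_{t_*}>0$ gives $|A_{t_*}|<2\theta n/\kappa=\epsilon n$. This would mean $t_*<\tau_c$ as well, which is impossible. Hence $t_*=\tau\wedge\tau'$.

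On $[t_0,t_*]$ we have $|D_t|\geq s_0/2>4$, so $D$ keeps its sign and $M_{t_*}>M'_{t_*}$. One of these two numbers has absolute value at least $\theta n$. It follows that $M_{t_*}\geq\theta n$ or $M'_{t_*}\leq-\theta n$. The first is excluded by $\cE$, and the second by the mirror image of $\cE$.
\end{proof}

\subsection{Long time dynamics}\label{sec:long}
After time $\tau$ the coarse drift estimate is enough.

\begin{lemma}\label{lem:linear}
There are $\eta_1\in(0,\delta/4)$ and $c_1>0$, depending only on $\delta$ and $\theta$, such that the following holds w.h.p.\ when $0\leq M_0\leq\eta_1N$:
\[
\sgn(M_\tau)M_t\geq\theta n/2+c_1(t-\tau)\qquad\text{for all }\tau\leq t\leq\eta_1N\,.
\]
\end{lemma}

\begin{proof}
Let $c_1=\gamma(\theta/2)/4$. By Lemma~\ref{lem:coarse}, if $\eta_1$ is small, then $\sgn(M_\tau)M_t$ has drift at least $2c_1$ as long as it is at least $\theta n/2$. By Azuma's inequality, the martingale part falls by $\theta n/2+c_1k$ in the $k$ steps after $\tau$ with probability at most $\exp(-c(\theta n/2+c_1k)^2/k)$. The sum over $k\geq1$ tends to zero.
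\end{proof}

\begin{lemma}\label{lem:graph}
There is $\beta\in(0,1/2)$ such that w.h.p.:
\begin{enumerate}
\item[(J1)] $\big|\sum_{i,j}(J_{ij}-p)y_iz_j\big|=o(pN^2)$, uniformly over $y,z\in[-1,1]^N$;
\item[(J2)] every nonempty $S$ with $|S|\leq\beta N$ contains a site $v$ with $r_v(S)<r_v(S^c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fact~\ref{fact:spectral} gives (J1). Call a site \emph{low} if its degree is at most $Np/100$. W.h.p.\ no site is isolated. Also, w.h.p.\ no two low sites are within distance two, since by Chernoff's bound the expected number of such pairs is at most $(N^2p+N^3p^2)e^{-1.8Np}\to0$.

Suppose every site of $S$ has at least half of its neighbors in $S$. Each low site of $S$ then has a neighbor in $S$ that is not low, and these neighbors are distinct. So at least half the sites of $S$ are not low, and $\sum_{v\in S}r_v(S)\geq|S|Np/400$. By Fact~\ref{fact:spectral}, the same sum is at most $p|S|^2+C\sqrt{Np}\,|S|$. This proves (J2) with $\beta=10^{-3}$.
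\end{proof}

\begin{proposition}\label{prop:absorb}
Fix $c_2>0$ and non-negative couplings satisfying (J1) and (J2). Uniformly over configurations with $M\geq c_2N$, the dynamics is absorbed at $\one$ with probability $1-o(1)$.
\end{proposition}

\begin{proof}
By (J1), every configuration has $\sum_i|m_i-pM|=o(pN^2)$. While $M\geq c_2N/2$, all but $o(N)$ fields are therefore positive, and $M$ has drift $1-M/N-o(1)$. By Azuma's inequality, w.h.p.\ the set $S$ of minus sites reaches size at most $\beta N/2$. By (J1), $\CUT(S)=p|S|(N-|S|)+o(pN^2)$. The cut never increases, so $|S|\leq\beta N$ from then on. By (J2), from every such configuration there is a sequence of at most $N$ strictly improving flips that leads to $\one$. So $\one$ is almost surely reached. It is absorbing, by (J2) applied to singletons.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:1}}]
Choose $C_*$ so that $8/\sqrt{C_*}\leq\eta\wedge(\eta_1/2)$. By passing to subsequences, we may assume that $M_0/\sqrt n\to z_0\in[0,\infty]$ and that one of the following cases holds for all $N$.

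If $M_0>\eta_1N$, then Lemma~\ref{lem:graph} and Proposition~\ref{prop:absorb} apply at time $0$. If $\theta n\leq M_0\leq\eta_1N$, then $\tau=0$ and $z_0=\infty$. If $M_0<\theta n$, then Proposition~\ref{prop:exit} applies, with $T_1\leq\eta_1N/2$. In the last two cases Lemma~\ref{lem:linear} gives, for each sign,
\[
\P\big(\pm M_{\eta_1N}\geq c_1\eta_1N/2\big)\geq\Phi(\pm z_0)-o(1)\,.
\]
Condition on the couplings and use the Markov property at time $\eta_1N$. Lemma~\ref{lem:graph}, Proposition~\ref{prop:absorb} and spin-flip symmetry give $\P(\sigma(\infty)=\pm\one)\geq\Phi(\pm z_0)-o(1)$. The two events are disjoint, so \eqref{eq:profile} follows.
\end{proof}

\section{General coupling distributions}\label{sec:general}

\subsection{Light tails}
Let $\mu,p,a,n$ be as in Theorem~\ref{thm:2}(a), so that $n=N^{1/2+o(1)}$. We take $M_0\geq0$, keep the definition of $s_0$, and use the revealing scheme with $\delta=1/8$. Estimate \eqref{eq:clt} still holds, by the central limit theorem applied separately to the plus and the minus terms. Lemmas~\ref{lem:coarse} and~\ref{lem:linear} used nothing else about the coupling law, so they remain valid. In place of the mirror coupling we can now estimate the drift directly.

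\begin{lemma}\label{lem:direct}
Suppose $M_0\leq n$. W.h.p., for all $t\leq N^{0.51}$ with $|M_t|\leq n$,
\[
d(x_t)=\frac{M_t}n\Big(1+O\Big(\frac{|M_t|}n\Big)+o(1)\Big)+O(N^{-0.3})\,.
\]
\end{lemma}

\begin{proof}
We use two classical inequalities (see \cite{Petrov}). By the Kolmogorov--Rogozin inequality, a signed sum of at least $N/2$ couplings falls in any unit interval with probability $O(N^{-1/2})$. By the von Bahr--Esseen inequality, a signed sum $g$ of at most $t$ couplings has $\E|g-\E g|^{3/2}\leq Ct$.

The first shows that the functions in \eqref{eq:average} satisfy $|\Theta_\pm(z)-\Theta_\pm(z')|\leq C(1+|z-z'|)/\sqrt N$. By the second, each summand $\Theta_\pm(g)$ in \eqref{eq:average} has variance at most $2\E|\Theta_\pm(g)-\Theta_\pm(\E g)|\leq CN^{-0.16}$. By Bernstein's inequality, the average deviates from its mean by more than $N^{-0.3}$ with probability at most $2\exp(-cN^{0.56})$. A union bound over $t$ and $\varsigma$, together with \eqref{eq:moments}, gives
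\[
d(x_t)=\tfrac12\big(\psi(M_t-1)+\psi(M_t+1)\big)+O(N^{-0.3})\,.
\]

It remains to estimate the odd function $\psi$ for $0\leq k\leq2n$. Let $Z=J_1+\dots+J_k$, and let $X$ be an independent sum of $(N-1-k)/2$ independent copies of $J_1-J_2$. Since $X$ is symmetric, $\psi(k)=\P(-Z<X\leq Z)$. The variable $X/a$ is asymptotically standard normal. The local limit theorems of Gnedenko \cite{GK} and Stone \cite{Stone} give
\[
a\,\P(y<X\leq y+\ell)=\ell\,\Phi'(y/a)+o(1)\qquad\text{uniformly in }y\in\mathbb R\,,
\]
where $\ell$ is the maximal span of $J_1-J_2$ in the lattice case, and $\ell=1$ otherwise. Summing over intervals, for $z\geq0$,
\[
\Big|\P(-z<X\leq z)-\frac z{pn}\Big|\leq\frac Ca\Big(1+z\big(\phi(z)+o(1)\big)\Big)\,,
\]
where again $\phi(z)=1\wedge(|z|/a)$. We have $\E Z=pk$ and
\[
\E[Z\phi(Z)]=k\,\E[J_1\phi(Z)]\leq k\big(\E[J_1\phi(J_1)]+p^2k/a\big)=k\big(o(1)+O(k/n)\big)\,.
\]
Hence $\psi(k)=\frac kn(1+O(k/n)+o(1))+O(1/n)$, which proves the lemma.
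\end{proof}

\begin{lemma}\label{lem:graph2}
Properties (J1) and (J2) hold w.h.p., for some $\beta=\beta(\mu)\in(0,1/2)$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose $K$ with $\E(J_{12}-K)_+\leq\epsilon$. By the tail assumption, w.h.p.\ no coupling exceeds $\epsilon N$. Also, w.h.p.\ no site has two couplings above $N^{0.9}$, since the expected number of such sites is $O(N^{3-3.6})$. Couplings truncated at $N^{0.9}$ have second moment $O(\log N)$. Bernstein's inequality and a union bound therefore show that w.h.p., for every $i$,
\[
\sum_j(J_{ij}-K)_+\leq3\epsilon N\,,\qquad\sum_j(J_{ij}\wedge K)\geq(p-2\epsilon)N\,.
\]
Thus $r_i(S)\leq K|S|+3\epsilon N$, and (J2) follows by taking $\epsilon=p/10$ and $\beta$ small. By Hoeffding's inequality and a union bound over $y,z\in\{\pm1\}^N$, the centered variables $J_{ij}\wedge K$ contribute $O(KN^{3/2})$ to (J1). The rest contributes at most $4\epsilon N^2+pN$, and $\epsilon$ is arbitrary.
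\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:2}(a)}]
Define $\tau$ and $T_1$ by \eqref{eq:tau}, with a small $\theta=\theta(\mu)>0$. Then $T_1\leq N^{0.51}$. By Lemma~\ref{lem:direct}, we can choose $\theta$ so that $|M_t|$ has drift at least $|M_t|/(2n)-CN^{-0.3}$ before $\tau\wedge T_1$. As $T_1N^{-0.6}\to0$, Lemma~\ref{lem:growth} applies to $|M_t|$.

We check the conclusion of Proposition~\ref{prop:exit}. Suppose $M_0<\theta n$ and $M_0/\sqrt n\to z_0$. If $z_0=\infty$, Lemma~\ref{lem:growth} shows that w.h.p.\ $|M_t|\geq s_0q^t/2$ up to time $\tau\wedge T_1$. So $M$ keeps its sign and $\tau\leq T_1$.

If $z_0<\infty$, let $t_0=Kn$. Lemma~\ref{lem:direct} and Gronwall's inequality show that $\max_{t\leq t_0}|M_t|/\sqrt n$ is tight. By Lemma~\ref{lem:direct} again, the term $\cR$ in \eqref{eq:decomp} is $o(\sqrt n)$ in probability. So the conclusion of Proposition~\ref{prop:early} holds. On the event $|M_{t_0}|\geq e^{3K/4}\sqrt n$, apply Lemma~\ref{lem:growth} from time $t_0$ with $R=e^{3K/4}/2$. Outside an event of probability $O(e^{-3K/2})+o(1)$, the sign of $M$ is kept until time $\tau$, and $\tau\leq T_1$. Letting $K\to\infty$ gives the conclusion of Proposition~\ref{prop:exit}.

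The proof now ends like that of Theorem~\ref{thm:1}, with Lemma~\ref{lem:graph2} in place of Lemma~\ref{lem:graph}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:qd}}]
In both settings \eqref{eq:profile} holds along every sequence of initial configurations, so its error is uniform. Since $n=o(N)$, a uniform configuration has $|M_0|/\sqrt n\to\infty$ in probability. Hence $\sigma(\infty)=\sgn(M_0)\one$ w.h.p. By Cauchy--Schwarz, $q_D(N)\geq\E[\sgn(M_0)\sigma_1(\infty)]^2\to1$.
\end{proof}

The next statement is Conjecture 1 of \cite{WGNS}, with time counted in single updates.

\begin{corollary}\label{cor:conj}
Suppose that $\mu$ has a finite exponential moment and is not a point mass. Let $0<\alpha<1/6$, $M_0\geq N^{1/2-\alpha}$ and $t=N^{1/2+3\alpha}$. Then w.h.p.\ every field is positive at time $t$.
\end{corollary}

\begin{proof}
The dynamics is monotone in the initial configuration, so we may assume $M_0\sim N^{1/2-\alpha}$. Then $\sqrt n\ll M_0\ll n$, and w.h.p.\ $M_\tau>0$ and $\tau\leq T_1=o(t)$. By Lemma~\ref{lem:linear}, $M_k/n\to\infty$ uniformly for $2T_1\leq k\leq t$. By Lemma~\ref{lem:coarse}, the drift is $1-o(1)$ at those times. So $M_t=(1+o(1))t$ w.h.p.

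Let $\sigma^*$ be $\sigma(0)$ with all of $O_t$ set to $+1$. W.h.p.\ its magnetization is also $(1+o(1))t$, so it differs from $\sigma(t)$ at only $o(t)$ sites, all in $O_t$. Both $\sigma^*$ and $O_t$ are independent of the couplings. For a large constant $K$, Bernstein's inequality shows that w.h.p.\ every site $i$ has field at least $pt/2$ in $\sigma^*$, and has $\sum_{j\in O_t}(J_{ij}-K)_+\leq pt/8$. Its field in $\sigma(t)$ is then at least $pt/4-o(t)$.
\end{proof}

\subsection{Heavy tails}
Here the obstruction is a \emph{bully bond} \cite{NNS,GNS}, a coupling that exceeds the sum of the other couplings at each of its endpoints. If the two endpoints agree initially, neither ever flips.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:2}(b)}]
Let $G(x)=\mu((x,\infty))$ and $h(x)=\E[J_{12}\wedge x]=\int_0^xG$. We claim that
\[
\limsup_{x\to\infty}\frac{x^2G(x)}{h(x)^2}>0\,.
\]
If $h$ is bounded, this is the hypothesis. If $h$ is unbounded and the claim fails, then $1/h(x)=\int_x^\infty G/h^2=o(1/x)$, contradicting $h(x)\leq x$.

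Let $x\to\infty$ along a sequence on which the ratio is bounded below, and take $N=\lfloor x/(8h(x))\rfloor$. Then $N\to\infty$ because $h(x)=o(x)$, and $N^2G(x)\geq c$. There are at least $N/4$ sites of each initial sign. Scan the pairs of plus sites in a fixed order until a coupling above $x$ is found, and do the same for the minus sites. Both scans succeed with probability bounded away from zero.

Given the two bonds found, the other couplings are independent and stochastically at most $\mu$. At most $4N$ of them touch the four endpoints. By Markov's inequality for the couplings truncated at $x$, their sum is at least $x$ with probability at most $4Nh(x)/x\leq1/2$. Otherwise both bonds are bully bonds, and two plus spins and two minus spins are frozen forever.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCOTT} I.~Benjamini, S.-O.~Chan, R.~O'Donnell, O.~Tamuz and L.-Y.~Tan. Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs. \emph{Stochastic Process. Appl.} 126 (2016).

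\bibitem{FO} U.~Feige and E.~Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms} 27 (2005).

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{GNS} R.~Gheissari, C.~M.~Newman and D.~L.~Stein. Zero-temperature dynamics in the dilute Curie--Weiss model. \emph{J. Stat. Phys.} 172 (2018). arXiv:1707.08875.

\bibitem{GSS} R.~Gheissari, A.~Sly and Y.~Sohn. Rapid phase ordering for Ising and Potts dynamics on random regular graphs. arXiv:2505.15783.

\bibitem{GK} B.~V.~Gnedenko and A.~N.~Kolmogorov. \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.

\bibitem{GS} G.~Goel and A.~Sah. Majority dynamics on sparse random graphs. arXiv:2609.14957.

\bibitem{Hag} O.~H\"aggstr\"om. Zero-temperature dynamics for the ferromagnetic Ising model on random graphs. \emph{Physica A} 310 (2002).

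\bibitem{LR} J.~Lei and A.~Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.} 43 (2015).

\bibitem{LS} Z.~Li and A.~Sly. Improved rapid phase ordering for Ising and Potts dynamics on random regular graphs. arXiv:2610.27673.

\bibitem{Marton} K.~Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} 24 (1996).

\bibitem{MP} D.~Mohan and P.~Pra\l at. Asynchronous majority dynamics on binomial random graphs. arXiv:2309.04691.

\bibitem{NNS} S.~Nanda, C.~M.~Newman and D.~L.~Stein. Dynamics of Ising spin systems at zero temperature. In \emph{On Dobrushin's Way}. Amer. Math. Soc., 2000.

\bibitem{Petrov} V.~V.~Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.

\bibitem{POBK} A.~Pournaki, E.~Olbrich, S.~Banisch and K.~Klemm. Order-disorder transition in the zero-temperature Ising model on random graphs. arXiv:2209.09325.

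\bibitem{SS} A.~Sah and M.~Sawhney. Majority dynamics: the power of one. arXiv:2105.13301.

\bibitem{Stone} C.~Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36 (1965).

\bibitem{TV} L.~Tran and V.~Vu. Reaching a consensus on random networks: the power of few. arXiv:1911.10279.

\bibitem{WGNS} L.~Z.~Wang, R.~Gheissari, C.~M.~Newman and D.~L.~Stein. Nature vs.\ nurture: dynamical evolution in disordered Ising ferromagnets. arXiv:1910.04144.

\end{thebibliography}

\end{document}
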